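\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}_0}
\newcommand{\Bup}{\dot B^{3/2}_{2,1}}
\newcommand{\Bdown}{\dot B^{-1/2}_{2,1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Navier--Stokes--Maxwell solutions with large energy]{Navier--Stokes--Maxwell solutions with large energy: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ars\'enio and Gallagher showed that the three-dimensional incompressible Navier--Stokes--Maxwell system has a global weak solution for all finite energy data whose electromagnetic part is small enough in $\dot H^s(\R^3)$, for some $s\in[\frac12,\frac32)$. We give a short and self-contained proof of their theorem, with all of its conclusions.

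The original argument depends on a maximal $L^2$-regularity estimate for the heat equation in Besov spaces. We use the damping of the magnetic field instead. It makes the high frequencies of the Lorentz force integrable in time, so that the velocity can be estimated by simply integrating Duhamel's formula. The theorem then reduces to one scalar inequality.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note is concerned with the incompressible Navier--Stokes--Maxwell system
\begin{equation}\label{NSM}
	\left\{
	\begin{aligned}
		&\partial_t u+u\cdot\nabla u-\mu\Delta u=-\nabla p+j\times B\,, &&\dive u=0\,,\\
		&\tfrac1c\partial_t E-\nabla\times B=-j\,, &&j=\sigma(cE+u\times B)\,,\\
		&\tfrac1c\partial_t B+\nabla\times E=0\,, &&\dive B=0\,,
	\end{aligned}
	\right.
\end{equation}
on $\R^+\times\R^3$. It models a conducting fluid with velocity $u$ and pressure $p$, which carries a current $j$ and interacts with an electromagnetic field $F:=(E,B)$. The viscosity $\mu$, the conductivity $\sigma$ and the speed of light $c$ are positive constants.

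The natural bound on solutions with initial data $(u_0,F_0)=(u_0,E_0,B_0)$ is the energy inequality
\begin{equation}\label{energy}
	\frac12\|(u,F)(t)\|_{L^2}^2+\int_0^t\Big(\mu\|\nabla u\|_{L^2}^2+\frac1\sigma\|j\|_{L^2}^2\Big)\,d\tau
	\leq \En:=\frac12\|(u_0,F_0)\|_{L^2}^2\,.
\end{equation}
By a global weak solution we mean a weakly continuous map $(u,E,B):\R^+\to L^2$ which takes the prescribed initial value, has $\nabla u,j\in L^2(\R^+;L^2)$, and solves \eqref{NSM} in the sense of distributions for some pressure $p$.

\medskip

When $F=0$, the bound \eqref{energy} is all that Leray's construction \cite{leray} requires. For the full system it gives no evident compactness for either factor of $j\times B$, and one is led to propagate some regularity of $F$. Masmoudi \cite{masmoudi} did so in two dimensions, for large data, by controlling $u$ in $L^1_{\mathrm{loc}}(\R^+;L^\infty)$. In three dimensions, Ibrahim and Keraani \cite{IK} obtained global solutions for data small in $\dot B^{1/2}_{2,1}\times\dot H^{1/2}\times\dot H^{1/2}$, and Germain, Ibrahim and Masmoudi \cite{GIM} for data small in $(\dot H^{1/2})^3$. The decay of such solutions has recently been determined by Houamed, Ibrahim and Said-Houari \cite{HIS}.

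All of these three-dimensional results need a small velocity. That restriction was removed, for weak solutions, by Ars\'enio and Gallagher \cite[Theorem~1.1]{AG} (see also the survey \cite{arsenio}). Our purpose is to give a simpler proof of their theorem. We do not discuss the two-dimensional results of \cite{AG}.

\subsection{The three-dimensional result}

Here is the statement. The Besov spaces which appear in it are defined in Appendix~\ref{appendix}.

\begin{thm}[Ars\'enio--Gallagher]\label{mainthm}
	There exists $C_*>0$, depending only on $\mu$ and $\sigma$, with the following property. Let $s\in[\frac12,\frac32)$, and let $u_0\in L^2(\R^3)$ and $E_0,B_0\in H^s(\R^3)$ satisfy $\dive u_0=\dive B_0=0$ and
	\begin{equation}\label{small}
		C_*\,\|(E_0,B_0)\|_{\dot H^s}\,\En^{s-\frac12}\,e^{C_*c\,\En}\leq1\,.
	\end{equation}
	Then \eqref{NSM} has a global weak solution which satisfies \eqref{energy} for every $t\geq0$, and
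	\begin{equation}\label{regularity}
		\begin{gathered}
			E,B\in L^\infty(\R^+;\dot H^s)\,,\qquad E\in L^2(\R^+;\dot H^s)\,,\\
			u\in L^1(\R^+;\Bup)+L^2(\R^+;\Bup)\,.
		\end{gathered}
	\end{equation}
\end{thm}

\begin{rema}
	Replacing $C_*$ by $C_*\max\{1,c\}$ gives exactly \cite[Theorem~1.1]{AG}. The version with a constant independent of $c$, stated in the remark which follows that theorem, is also covered, since its exponent $c(\En^{1/2}+\En)+\En$ is at least $c\En$. The form of the dependence on $c$ in \eqref{small} comes from scaling alone.
\end{rema}

\subsection{Strategy of proof}\label{strategy}

As in \cite{AG}, the regularity of $F$ is propagated by bounding $u$ in $\Bup$, whose elements multiply $\dot H^s$ into itself. The difficulty is to estimate the effect of the Lorentz force on $u$ for all times.

In \cite{AG}, the field $B$ is measured in $L^\infty$ in time, so that $E\times B$ is only square integrable in time. This calls for the maximal $L^2$-regularity of the heat flow in Besov spaces with third index $1$, which is obtained there by duality and a maximal function (see \cite{AH} for another presentation). It is then combined with a splitting of $u$ into three Stokes flows and with a non-linear functional adapted to $L^1+L^2$.

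We need none of these tools. The magnetic field is itself damped, and hence square integrable in time in suitable norms. The high frequencies of $j\times B$ are therefore \emph{integrable} in time, and can be handled in the same way as $u\cdot\nabla u$. The low frequencies of $u$ are already controlled by the energy.

The ingredients of this argument are known. The decay of $B$ was used for small data in \cite{IK} and is stated in \cite[Section~3]{GIM}. We derive it by adding a cross term to the energy, in the manner of Shizuta and Kawashima \cite{SK}. The same cross term appears in \cite{HIS}, and Duan \cite{duan} analyzes the dissipative structure of a compressible model. The estimate of the convection term in $L^1(\R^+;\Bdown)$ is that of \cite[Section~4]{AG}, and is a form of the classical $L^1_tL^\infty_x$ bound on Leray solutions \cite{FGT}. What we add is the observation that these ingredients close up by themselves when the velocity is large.

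\medskip

We first normalize the parameters. The change of unknowns
\begin{equation*}
	(u,E,B)(t,x)=c\,(\tilde u,\tilde E,\tilde B)(\sigma c^2t,\sigma cx)\,,\qquad
	j(t,x)=\sigma c^2\,\tilde\jmath\,(\sigma c^2t,\sigma cx)
\end{equation*}
turns \eqref{NSM} and \eqref{energy} into their counterparts with parameters $(\mu\sigma,1,1)$ in place of $(\mu,\sigma,c)$. It preserves \eqref{regularity}, and
\begin{equation*}
	\tilde{\mathcal E}_0=\sigma^3c\,\En\,,\qquad
	\|\tilde F_0\|_{\dot H^s}\,\tilde{\mathcal E}_0^{s-\frac12}=\sigma^{2s}\|F_0\|_{\dot H^s}\,\En^{s-\frac12}\,.
\end{equation*}
Up to multiplying $C_*$ by $\max\{1,\sigma^3\}$, we may thus assume from now on that
\begin{equation*}
	c=\sigma=1\,.
\end{equation*}

Next, let $S_n$ and $\Delta_k$ be the Fourier projections onto $\{|\xi|<2^n\}$ and $\{2^k\leq|\xi|<2^{k+1}\}$, and let $P$ be the Leray projector. For $n\geq1$, we consider the Friedrichs approximation
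\begin{equation}\label{NSMn}
	\left\{
	\begin{aligned}
		&\partial_t u-\mu\Delta u=S_nP(j\times B-u\cdot\nabla u)\,,\\
		&\partial_t E-\nabla\times B=-j\,,\qquad j=E+S_n(u\times B)\,,\\
		&\partial_t B+\nabla\times E=0\,,
	\end{aligned}
	\right.
\end{equation}
with initial data $S_n(u_0,E_0,B_0)$. This is an ordinary differential equation, with a continuous polynomial right-hand side, in the Hilbert space of triples $(u,E,B)\in S_nL^2$ such that $\dive u=\dive B=0$. Since $(j\times B)\cdot u=-j\cdot(u\times B)$ and $S_nj=j$, its solution obeys
\begin{equation*}
	\frac12\frac d{dt}\|(u,F)\|_{L^2}^2+\mu\|\nabla u\|_{L^2}^2+\|j\|_{L^2}^2=0\,.
\end{equation*}
The solution is therefore global and satisfies \eqref{energy}. It is of class $C^1$ in time with values in every $H^m$, which justifies the computations below.

Until Section~\ref{limit}, $(u,E,B)$ denotes this solution, and all constants are independent of $n$, of $t$ and of the data. We write $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle_r$ for the norm and scalar product of $\dot H^r$, so that $\|\cdot\|_0$ is the $L^2$-norm. Low and high frequencies are denoted by
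\begin{equation*}
	f^\flat:=S_0f\,,\qquad f^\sharp:=f-S_0f\,.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{low}
	\|u^\flat\|_{\Bup}=\sum_{k<0}2^{\frac k2}\,2^k\|\Delta_ku\|_0\leq\|\nabla u\|_0\,.
\end{equation}
The whole proof consists in bounding the single quantity
\begin{equation*}
	A(t):=\int_0^t\Big(\|\nabla u\|_0^2+\|u^\sharp\|_{\Bup}\Big)\,d\tau\,.
\end{equation*}

\medskip

Section~\ref{maxwell} estimates the electromagnetic field in terms of $A$, and Section~\ref{parabolic} estimates $A$ in terms of the electromagnetic field. The theorem is deduced in Section~\ref{proof}. The two standard product laws that we use are proved in the appendix.

\section{Estimates on the damped Maxwell flow}\label{maxwell}

The following proposition propagates the regularity of $F$. Its last term on the left-hand side records the damping of $B$, and is the one that will control the Lorentz force.

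\begin{prop}\label{propmaxwell}
	For each $r\in[0,\frac32)$ there is a constant $C_r>0$ such that, for all $t\geq0$,
	\begin{equation*}
		\|F(t)\|_r^2+\int_0^t\|E\|_r^2\,d\tau+\int_0^t\|j\|_r\big(\|B^\flat\|_{r+1}+\|B^\sharp\|_r\big)\,d\tau
		\leq C_r\|F_0\|_r^2\,e^{C_rA(t)}\,.
	\end{equation*}
\end{prop}

\begin{proof}
	Consider the self-adjoint Fourier multipliers
	\begin{equation*}
		R:=(\Id-\Delta)^{-\frac12}\,\nabla\times\,,\qquad K:=(\Id-\Delta)^{-1}\,\nabla\times\,.
	\end{equation*}
	They satisfy $\|Kf\|_r\leq\|Rf\|_r\leq\|f\|_r$ and $\|Kf\|_r\leq\frac12\|f\|_r$. We set
	\begin{equation*}
		X:=\|F\|_r^2-\langle E,KB\rangle_r\,,\qquad Y:=\big(\|E\|_r^2+\|RB\|_r^2\big)^{\frac12}\,,\qquad g:=S_n(u\times B)\,,
	\end{equation*}
	so that $\frac34\|F\|_r^2\leq X\leq\frac54\|F\|_r^2$ and $Y\leq\|F\|_r$. Since $\dive B=0$, we have $|\widehat{RB}|=|\xi|(1+|\xi|^2)^{-1/2}|\hat B|$. Together with $j=E+g$, this gives
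	\begin{equation}\label{Ycontrols}
		\|B^\flat\|_{r+1}+\|B^\sharp\|_r\leq2Y\,,\qquad \|j\|_r\leq Y+\|g\|_r\,.
	\end{equation}

	Maxwell's equations yield
	\begin{equation*}
		\frac d{dt}\|F\|_r^2=-2\langle j,E\rangle_r\,,\qquad
		\frac d{dt}\langle E,KB\rangle_r=\|RB\|_r^2-\|RE\|_r^2-\langle j,KB\rangle_r\,.
	\end{equation*}
	Subtracting, and using $\|RE\|_r\leq\|E\|_r$ and $\langle E,KB\rangle_r\leq\frac12Y^2$, we obtain
	\begin{equation*}
		\begin{aligned}
			X'&=-2\|E\|_r^2+\|RE\|_r^2-\|RB\|_r^2+\langle E,KB\rangle_r-\langle g,2E-KB\rangle_r\\
			&\leq-\tfrac12Y^2+3\|g\|_rY\,.
		\end{aligned}
	\end{equation*}
	By the product law \eqref{product2} and by \eqref{low},
	\begin{equation*}
		4\|g\|_rY\leq C\big(\|\nabla u\|_0+\|u^\sharp\|_{\Bup}\big)\|B\|_rY\leq\tfrac14Y^2+C_rA'X\,.
	\end{equation*}
	In the last step we used Young's inequality for the term with $\nabla u$, and $\|B\|_rY\leq\frac43X$ for the term with $u^\sharp$. Hence
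	\begin{equation*}
		X'+\tfrac14Y^2+\|g\|_rY\leq C_rA'X\,,
	\end{equation*}
	and Gr\"onwall's lemma gives
	\begin{equation*}
		X(t)+\int_0^t\big(\tfrac14Y^2+\|g\|_rY\big)\,d\tau\leq X(0)\,e^{C_rA(t)}\,.
	\end{equation*}
	In view of \eqref{Ycontrols}, the proposition follows upon enlarging $C_r$.
\end{proof}

\section{Parabolic regularity of the high frequencies}\label{parabolic}

We turn to the velocity. Only time integrals of norms are involved, so the dyadic blocks can be estimated one at a time and then added up.

\begin{prop}\label{propstokes}
	There is a constant $C_0>0$, depending only on $\mu$, such that, for all $t\geq0$,
	\begin{equation}\label{key}
		A(t)\leq C_0(1+\En)+C_0\,\varepsilon\,e^{C_0A(t)}\,,\qquad\text{where }\ \varepsilon:=\|F_0\|_{1/4}^2+\|F_0\|_{1/2}^2\,.
	\end{equation}
\end{prop}

\begin{proof}
	Let $f:=j\times B-u\cdot\nabla u$. By Duhamel's formula and Plancherel's theorem,
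	\begin{equation*}
		\|\Delta_ku(t)\|_0\leq e^{-\mu4^kt}\|\Delta_ku_0\|_0+\int_0^te^{-\mu4^k(t-\tau)}\|\Delta_kf(\tau)\|_0\,d\tau\,.
	\end{equation*}
	We integrate in time, multiply by $\mu2^{3k/2}$ and sum over $k\geq0$. As $\sum_{k\geq0}2^{-k/2}\|\Delta_ku_0\|_0\leq\sqrt2\,\|u_0\|_0\leq1+\En$, we find
	\begin{equation}\label{L1}
		\mu\int_0^t\|u^\sharp\|_{\Bup}\,d\tau\leq1+\En+\int_0^t\|f^\sharp\|_{\Bdown}\,d\tau\,.
	\end{equation}
	Now split $B=B^\flat+B^\sharp$, note that $\|h^\sharp\|_{\Bdown}\leq\|h\|_{\dot B^0_{2,1}}$ for any $h$, and apply the product law \eqref{product1} three times:
	\begin{equation*}
		\begin{aligned}
			\|f^\sharp\|_{\Bdown}
			&\leq\|u\cdot\nabla u\|_{\Bdown}+\|j\times B^\flat\|_{\dot B^0_{2,1}}+\|j\times B^\sharp\|_{\Bdown}\\
			&\leq C\Big(\|u\|_1\|\nabla u\|_0+\|j\|_{1/4}\|B^\flat\|_{5/4}+\|j\|_{1/2}\|B^\sharp\|_{1/2}\Big)\,.
		\end{aligned}
	\end{equation*}
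	The first term is $\|\nabla u\|_0^2$, whose time integral is at most $\En/\mu$ by \eqref{energy}. The time integrals of the other two are bounded by Proposition~\ref{propmaxwell}, with $r=\frac14$ and $r=\frac12$ respectively. Inserting these bounds in \eqref{L1} and adding $\int_0^t\|\nabla u\|_0^2\,d\tau\leq\En/\mu$ gives \eqref{key}.
\end{proof}

\begin{rema}
	Any exponent in $(0,\frac12)$ could replace $\frac14$. The value $\frac12$ would put $B^\flat$ in $\dot H^{3/2}$, where \eqref{product1} fails, while the value $0$ would bring in $\|F_0\|_0$, which need not be small.
\end{rema}

\section{Proof of Theorem~\ref{mainthm}}\label{proof}

\subsection{Uniform bounds}

We first check that \eqref{small} makes $\varepsilon$ small. Take $C_*\geq2$. By interpolation and \eqref{small},
\begin{equation*}
	\|F_0\|_{1/2}^{2s}\leq\|F_0\|_0^{2s-1}\|F_0\|_s\leq2\,\En^{s-\frac12}\|F_0\|_s\leq\eta:=\frac2{C_*}e^{-C_*\En}\leq1\,.
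\end{equation*}
Since $2s<3$, it follows that $\|F_0\|_{1/2}\leq\eta^{1/3}$. Interpolating once more,
\begin{equation*}
	\varepsilon\leq\big(\|F_0\|_0+\|F_0\|_{1/2}\big)\|F_0\|_{1/2}\leq\big(\sqrt{2\En}+1\big)\eta^{\frac13}\leq2e^{\En}\eta^{\frac13}\,.
\end{equation*}
Set $A_*:=C_0(1+\En)+1$. Then
\begin{equation*}
	C_0\,\varepsilon\,e^{C_0A_*}\leq2C_0\,e^{C_0^2+C_0}\Big(\frac2{C_*}\Big)^{\frac13}e^{(1+C_0^2-C_*/3)\En}<1\,,
\end{equation*}
provided $C_*$ is large enough in terms of $C_0$ alone.

With this choice, \eqref{key} shows that $A$ never takes the value $A_*$. As $A$ is continuous and $A(0)=0$, we conclude that $A(t)<A_*$ for all $t\geq0$. Applying Proposition~\ref{propmaxwell} with $r=s$, we arrive at
\begin{equation}\label{uniform}
	\begin{gathered}
		\int_0^\infty\|u^\sharp\|_{\Bup}\,d\tau\leq A_*\,,\\
		\|F(t)\|_s^2+\int_0^t\|E\|_s^2\,d\tau\leq C_s\|F_0\|_s^2\,e^{C_sA_*}\quad\text{for all }t\geq0\,.
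	\end{gathered}
\end{equation}

\subsection{Passage to the limit}\label{limit}

The rest is the usual compactness argument. We now write $U_n=(u_n,E_n,B_n)$ and $j_n$ for the solution of \eqref{NSMn}, and we set $f_n:=j_n\times B_n-u_n\cdot\nabla u_n$. Let $T>0$ be arbitrary. By \eqref{energy}, the sequences $f_n$ and $u_n\times B_n$ are bounded in $L^2(0,T;L^1)\subset L^2(0,T;H^{-2})$, and so $\partial_tU_n$ is bounded in $L^2(0,T;H^{-2})$.

By the Arzel\`a--Ascoli theorem and a diagonal extraction, we may assume that $U_n(t)\rightharpoonup U(t)$ in $L^2$ for every $t\geq0$. The limit $U=(u,E,B)$ is weakly continuous, with $U(0)=(u_0,E_0,B_0)$ and $\dive u=\dive B=0$. We may also assume that $\nabla u_n\rightharpoonup\nabla u$ and $j_n\rightharpoonup j$ in $L^2(\R^+;L^2)$.

Moreover, $(u_n,B_n)$ is bounded in $L^2(0,T;H^{1/2})$ by \eqref{energy} and \eqref{uniform}. For any ball $\Omega$, a sequence bounded in $L^2(0,T;H^{1/2}(\Omega))$ whose time derivatives are bounded in $L^2(0,T;H^{-2}(\Omega))$ is relatively compact in $L^2((0,T)\times\Omega)$, by the Aubin--Lions lemma \cite[Corollary~4]{simon}. Thus $(u_n,B_n)\to(u,B)$ strongly in $L^2((0,T)\times\Omega)$.

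Each non-linear term is therefore the product of a weakly convergent and a strongly convergent sequence in $L^2((0,T)\times\Omega)$. Consequently,
\begin{equation*}
	f_n\rightharpoonup f:=j\times B-u\cdot\nabla u\,,\qquad u_n\times B_n\rightharpoonup u\times B
\end{equation*}
in the sense of distributions, and hence weakly in $L^2(0,T;H^{-2})$. Since $P$ is bounded on $H^2$ and $S_n\to\Id$ strongly on $H^2$, we can pass to the limit in \eqref{NSMn}. We obtain \eqref{NSM}, with $\nabla p=(\Id-P)f$.

Finally, \eqref{energy} and \eqref{uniform} hold for the limit by weak lower semicontinuity. For the Besov norm, this follows from $\|\Delta_ku(t)\|_0\leq\liminf_n\|\Delta_ku_n(t)\|_0$ and Fatou's lemma. We thus have the required bounds on $E$ and $B$, as well as $u^\sharp\in L^1(\R^+;\Bup)$. By \eqref{low} and \eqref{energy}, we also have $u^\flat\in L^2(\R^+;\Bup)$. This establishes \eqref{regularity} and proves the theorem. \qed

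\appendix

\section{Besov spaces and product laws}\label{appendix}

With the sharp projections $\Delta_k$ of Section~\ref{strategy}, we set
\begin{equation*}
	\|f\|_{\dot B^r_{2,1}}:=\sum_{k\in\mathbb Z}2^{kr}\|\Delta_kf\|_0\,.
\end{equation*}
By Plancherel's theorem, this is equivalent to the usual norm defined with smooth cutoffs. The following product laws are classical, see \cite[Section~2.6]{BCD}. We include a proof for the functions to which we applied them.

\begin{lem}
	Let $f,g\in L^2(\R^3)$ have compactly supported Fourier transforms. If $a,b<\frac32$ and $a+b>0$, then
	\begin{equation}\label{product1}
		\|fg\|_{\dot B^{a+b-3/2}_{2,1}}\leq C_{a,b}\|f\|_a\|g\|_b\,.
	\end{equation}
	If $0\leq r<\frac32$, then
	\begin{equation}\label{product2}
		\|fg\|_r\leq C_r\|f\|_{\Bup}\|g\|_r\,.
	\end{equation}
\end{lem}

\begin{proof}
	Write $f_p:=\Delta_pf$ and $g_q:=\Delta_qg$, and note that $\|\hat f_p\|_{L^1}\leq C2^{3p/2}\|f_p\|_0$. For $p\leq q$, Young's inequality applied to $\hat f_p*\hat g_q$ gives
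	\begin{equation*}
		\|\Delta_k(f_pg_q)\|_0\leq C\,2^{\frac32\min\{k,p\}}\|f_p\|_0\|g_q\|_0\,.
	\end{equation*}
	The left-hand side vanishes unless $k\leq q+1$. If $p\leq q-2$, it vanishes unless $|k-q|\leq1$. Summing over $k$, and using $a+b>0$ when $p\in\{q-1,q\}$, we find in both cases that
	\begin{equation*}
		\|f_pg_q\|_{\dot B^{a+b-3/2}_{2,1}}\leq C\,2^{-(\frac32-a)(q-p)}\big(2^{pa}\|f_p\|_0\big)\big(2^{qb}\|g_q\|_0\big)\,.
	\end{equation*}
	For $q\leq p$, the same bound holds with the factor $2^{-(\frac32-b)(p-q)}$. Summing over $p$ and $q$ by Young's inequality for series proves \eqref{product1}.

	For \eqref{product2}, split $g=S_pg+(\Id-S_p)g$. The product $f_pS_pg$ has frequencies $|\xi|\leq3\cdot2^p$, and $\|\widehat{S_pg}\|_{L^1}\leq C2^{p(\frac32-r)}\|g\|_r$ because $r<\frac32$. In the product $f_p(\Id-S_p)g$, a frequency $\zeta$ of $g$ only contributes to frequencies $|\xi|\leq3|\zeta|$. Young's inequality thus yields
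	\begin{equation*}
		\|f_pg\|_r\leq C2^{pr}\|f_p\|_0\|\widehat{S_pg}\|_{L^1}+C\|\hat f_p\|_{L^1}\|g\|_r\leq C2^{\frac32p}\|f_p\|_0\|g\|_r\,,
	\end{equation*}
	and it remains to sum over $p$.
\end{proof}

\end{document}
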